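\documentclass[letterpaper]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\co}{\ensuremath{\mathit{CO}}}
\newcommand{\uc}{\ensuremath{\mathit{UC}}}
\newcommand{\tc}{\ensuremath{\mathit{TC}}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator*{\E}{\mathbb{E}}

\allowdisplaybreaks

\begin{document}

\title{The Cut-Query Complexity of \\Choosing from a Tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cut query to a tournament names a set of alternatives and returns the number of edges that leave the set. Recent work has shown that the number of such queries needed by a deterministic algorithm to find a king among $n$ alternatives lies between $(1/2-o(1))n$ and $n-1$, and that the number needed to decide strong connectivity lies between $\Omega(n/\log n)$ and $O(n)$. In this work, we close both gaps. We show that the complexity of finding a king is $(2/3+o(1))n$. The upper bound is attained by an explicit, non-adaptive family of queries that reveals the score of every alternative, while the lower bound holds for adaptive algorithms. In addition, we prove that $\Theta(n)$ queries are necessary and sufficient to decide strong connectivity, and even to find a single alternative in the top cycle.
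\end{abstract}

\section{Introduction}

The results of a round-robin competition, or of all pairwise majority votes in an election, form a tournament. Such results may be cyclic, so there need not be an alternative that beats all others, and one has to settle for a weaker notion of a winner. Two classical notions are membership in the \emph{top cycle}, which means that an alternative reaches every other alternative along a directed path, and membership in the \emph{uncovered set}, which means that it does so along paths of length at most two. Alternatives of the latter kind are also called \emph{kings}.\footnote{See \citet{Las97} and \citet{BBH16} for background on these and other tournament solutions.} As a tournament on $n$ alternatives has $\binom n2$ edges, it is natural to ask how much one needs to know about it before a winner can be named.

We study this question for \emph{cut queries}. Here an algorithm specifies a set of alternatives and learns the total number of matches that the set wins against the remaining alternatives. Querying a single alternative reveals its score, and an alternative with the highest score is a king \citep{Lan53}, so $n-1$ queries suffice to find a king. \citet{ILM26a} recently showed that every deterministic algorithm for this task needs $n/2-O(n/\log n)$ queries. This leaves a gap of a factor of two, and in particular leaves open whether one can do substantially better than asking for the scores one at a time. Less is known about the top cycle. \citet{GKMM26} observed that $O(n)$ cut queries suffice to decide whether a tournament is strongly connected, that is, whether its top cycle contains all alternatives. Their bound is known to be optimal only up to a factor of $\log n$.

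The two gaps are of a different nature. To defeat an algorithm for kings, it is enough to make a small change to the scores that the queries do not detect. Small changes are of no use for the top cycle, since a tournament with nearly equal scores is strongly connected. Strong connectivity fails only when the scores satisfy one of Landau's inequalities with equality. An undetected change must therefore be large, and it must also reach the boundary of the set of score vectors exactly.

In this paper, we close both gaps for deterministic algorithms. We establish in Section~\ref{sec:UC} that $(2/3+o(1))n$ cut queries are necessary and sufficient to find a king. The same number of queries, chosen in advance, determines all $n$ scores. Hence adaptivity does not affect the leading term, and finding one king is asymptotically as hard as learning everything that cut queries can reveal. In Section~\ref{sec:TC}, we prove that finding any alternative in the top cycle takes $\Theta(n)$ queries, as does deciding strong connectivity. For these last two problems we determine the order of growth but not the leading constant.

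\subsection{Related Work}

Cut queries were introduced for undirected graphs by \citet{RSW18}, and \citet{GPRW20} considered them in directed graphs as well. For tournaments, the closest works to ours are those of \citet{GKMM26} and \citet{ILM26a}. From the latter we take the plan of running an algorithm on a regular tournament and then perturbing the scores by an integer vector found with the pigeonhole principle, along with two facts about score vectors (Lemmas~\ref{lem:middle} and~\ref{lem:cover}). Communication lower bounds for strong connectivity and for kings were given by \citet{GK24} and \citet{MPSS24}, respectively. Since a cut query can be simulated with $O(\log n)$ bits, their bounds of $\Omega(n)$ bits yield only $\Omega(n/\log n)$ queries.

A cut query to a tournament amounts to asking for the sum of a subset of the scores, which connects our problem to coin weighing with a spring scale. \citet{ER63} used the concentration of subset sums to prove lower bounds for that problem. \citet{Lin65,Lin71} and \citet{CM66} gave asymptotically optimal non-adaptive schemes for coins of two weights, and later work treated general integer weights up to constant factors \citep{GK00,Bsh09}. We use both the concentration argument and Lindstr\"om's construction. What is new in our scheme is the way in which it handles weights as large as the number of coins.

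In the more traditional model, a query reveals the direction of a single edge. There the deterministic complexity of finding a king lies between $\Omega(n^{4/3})$ and $O(n^{3/2})$ \citep{SSW03}, and $O(n^{4/3})$ queries suffice to find an alternative that reaches any fixed fraction below one of the others in two steps \citep{ILM26b}. Our results do not bear on that model.

\section{Preliminaries}
\label{sec:prelims}

Let $A=\{1,2,\dots,n\}$ be a set of alternatives. A \emph{tournament} $T$ on $A$ has exactly one directed edge between any two distinct alternatives. We write $u\to v$, and say that $u$ \emph{dominates} $v$, if the edge points from $u$ to $v$. A set dominates another set if each member of the first dominates each member of the second. The \emph{score} $s_u$ of $u$ is the number of alternatives that $u$ dominates, and $s=(s_1,\dots,s_n)$ is the \emph{score vector} of $T$. For a vector $x\in\mathbb{R}^A$ and a set $S\subseteq A$, we write $x(S)=\sum_{u\in S}x_u$. All logarithms have base $2$.

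We consider three tournament solutions:
\begin{itemize}
\item The \emph{Copeland set} (\co) consists of the alternatives with the highest score;
\item The \emph{uncovered set} (\uc) consists of the kings;
\item The \emph{top cycle} (\tc) is the smallest nonempty set that dominates its complement.
\end{itemize}
It is well known that $\co(T)\subseteq\uc(T)\subseteq\tc(T)$, and that $\tc(T)=A$ if and only if $T$ is strongly connected.

Next, we describe the query model. A \emph{cut query} is a set $S\subseteq A$, and its answer $\cut(S)$ is the number of edges from $S$ to $A\setminus S$. The edges inside $S$ contribute $\binom{|S|}2$ to the total score of $S$, so
\begin{equation}
\label{eq:cut}
\cut(S)=s(S)-\binom{|S|}2 .
\end{equation}
Thus, querying $S$ is equivalent to asking for $s(S)$. All algorithms in this paper are deterministic, and their cost is the worst-case number of queries. An algorithm may choose each query based on earlier answers unless we call it \emph{non-adaptive}.

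\begin{definition}
Given a family $\mathcal{S}$ of subsets of $A$ with $A\in\mathcal{S}$, a vector $x\in\mathbb{R}^A$ is \emph{invisible} to $\mathcal{S}$ if $x(S)=0$ for all $S\in\mathcal{S}$.
\end{definition}

Suppose that we run an algorithm on a tournament with score vector $s$, and let $\mathcal{S}$ consist of $A$ and the queried sets. If $x$ is invisible to $\mathcal{S}$, then by \eqref{eq:cut} the algorithm receives the same answers, and gives the same output, on every tournament with score vector $s+x$.

We conclude the section with some known tools. The first says that the score vectors are exactly the integer vectors majorized by the score vector of a transitive tournament.

\begin{lemma}[\citealp{Lan53}]
\label{lem:landau}
A vector $s\in\mathbb{Z}^A$ is a score vector if and only if $s(A)=\binom n2$ and $s(S)\geq\binom{|S|}2$ for all $S\subseteq A$.
\end{lemma}

The next two lemmas are due to \citet{ILM26a}, the first in a slightly different form. We prove them in the appendix to keep the paper self-contained.

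\begin{lemma}
\label{lem:middle}
If $s\in\mathbb{Z}^A$ satisfies $s(A)=\binom n2$ and $\left|s_u-\frac{n-1}2\right|\leq\frac n4$ for all $u\in A$, then $s$ is a score vector.
\end{lemma}

\begin{lemma}
\label{lem:cover}
If $s$ is a score vector with $s_u>s_v$ for some $u$, then $v$ is not a king in some tournament with score vector $s$.
\end{lemma}

For $n\geq2$, fix a vector $c\in\mathbb{Z}^A$ with $c(A)=\binom n2$ and $\left|c_u-\frac{n-1}2\right|\leq\frac12$ for all $u$. By Lemma~\ref{lem:middle}, it is the score vector of a tournament, which we denote by $T_0$. Both of our lower bounds start by running an algorithm on $T_0$.

\begin{lemma}[\citealp{Hoe63}]
\label{lem:hoeffding}
Let $X_1,\dots,X_r$ be independent random variables with mean zero, each taking values in an interval of length at most $\ell$. For every $t>0$,
\[\Pr\left[|X_1+\dots+X_r|\geq t\right]\leq 2\exp\left(-\frac{2t^2}{r\ell^2}\right).\]
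\end{lemma}

\section{Uncovered Set}
\label{sec:UC}

This section concerns the problem of finding a king. We show that $(2/3+o(1))n$ non-adaptive queries determine the whole score vector (Theorem~\ref{thm:upper}), and that the constant $2/3$ cannot be lowered even if the algorithm is adaptive and only has to output one king (Theorem~\ref{thm:lower}).

We start with the upper bound.

\begin{theorem}
\label{thm:upper}
There is a non-adaptive, polynomial-time algorithm that computes the score vector of any tournament using
\[\frac{2n}3+O\left(n\sqrt{\frac{\log\log n}{\log n}}\right)\]
cut queries.
\end{theorem}

We first outline the proof. Lindstr\"om's construction lets us evaluate linear forms whose coefficients are almost as large as $\sqrt n$ at an average cost of about one query each, provided that the forms determine their variables (Lemmas~\ref{lem:lindstrom} and~\ref{lem:packing}). In coin weighing, this is used to pack several small weights into a single form as its digits. Scores can be as large as $n-1$, so not even two of them fit into one form in this way. We let the forms overlap instead. If $M$ is close to $\sqrt n$, the two forms $M\alpha+\beta$ and $M\beta+\gamma$ nearly determine three scores $\alpha,\beta,\gamma$, and one further form removes the remaining ambiguity for many triples at once (Lemma~\ref{lem:triples}).

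In what follows, $n$ is sufficiently large, and we set
\[L=\log n,\qquad t=\left\lceil\sqrt{L\log L}\right\rceil,\qquad \nu=\lfloor L\rfloor-t,\qquad M=2^{\lfloor\nu/2\rfloor-t}.\]
Let $\mathcal{P}$ be the family of all subsets of $\{1,\dots,\nu\}$. The \emph{M\"obius transform} of a function $f:\mathcal{P}\to\mathbb{Z}$ is given by
\[\widehat f(b)=\sum_{X\subseteq b}(-1)^{|b\setminus X|}f(X)\qquad(b\in\mathcal{P}).\]

\begin{lemma}[\citealp{Lin65,Lin71}]
\label{lem:lindstrom}
For every nonempty $a\in\mathcal{P}$ and every integer $z$ with $0\leq z\leq2^{|a|-1}$, there is a function $f_{a,z}:\mathcal{P}\to\{0,1\}$ such that $\widehat f_{a,z}(a)=z$ and $\widehat f_{a,z}(b)=0$ whenever $b\not\subseteq a$.
\end{lemma}

The short proof, which constructs the function explicitly, can be found in the appendix. Call a set $a\in\mathcal{P}$ \emph{large} if $2^{|a|-1}\geq M$, and let $N$ be the number of large sets. A set that is not large has size at most $\nu/2-t$, so Lemma~\ref{lem:hoeffding} gives
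\begin{equation}
\label{eq:large}
N\geq\left(1-2e^{-2t^2/\nu}\right)2^\nu\geq\left(1-\frac2{L^2}\right)2^\nu.
\end{equation}

\begin{lemma}
\label{lem:packing}
Let $C$ be a $p\times\ell$ matrix with entries in $\{0,1,\dots,M\}$ such that every $y\in\{0,1,\dots,n-1\}^\ell$ can be recovered from $Cy$ in polynomial time. Then the scores of any $\ell N$ alternatives can be computed in polynomial time from $p\cdot2^\nu$ non-adaptive cut queries.
\end{lemma}

\begin{proof}
Label the alternatives by the pairs $(a,i)$, where $a$ is large and $1\leq i\leq\ell$. For each $j\in\{1,\dots,p\}$ and $X\in\mathcal{P}$, query the set of all $(a,i)$ such that $f_{a,C_{ji}}(X)=1$. These functions exist because $C_{ji}\leq M\leq2^{|a|-1}$. By \eqref{eq:cut}, we learn
\[\sigma_j(X)=\sum_{a\text{ large}}\ \sum_{i=1}^\ell s_{(a,i)}\,f_{a,C_{ji}}(X).\]
The M\"obius transform is linear, so Lemma~\ref{lem:lindstrom} implies that for every large set $b$,
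\[\widehat\sigma_j(b)=\sum_{i=1}^\ell C_{ji}\,s_{(b,i)}+\sum_{a\supsetneq b}\ \sum_{i=1}^\ell s_{(a,i)}\,\widehat f_{a,C_{ji}}(b).\]
Process the large sets in order of nonincreasing size. When we reach $b$, all scores in the double sum are known. We therefore obtain $Cy$ for $y=(s_{(b,1)},\dots,s_{(b,\ell)})$, and hence $y$ itself. Since $|\mathcal{P}|\leq n$, the computation takes polynomial time.
\end{proof}

It remains to find a suitable matrix with about two rows for every three columns. Let
\[R=2^{3t+2}\qquad\text{and}\qquad r=\left\lfloor\frac{\log M}{\log R}\right\rfloor=\Theta\left(\sqrt{\frac{L}{\log L}}\right).\]
Then $R^r\leq M$. Moreover, $\log(M^2)\geq\nu-1-2t\geq L-3t-2$, which means that $n\leq RM^2$.

\begin{lemma}
\label{lem:triples}
Any integers $\alpha_i,\beta_i,\gamma_i\in\{0,1,\dots,n-1\}$, where $i=1,\dots,r$, can be recovered in polynomial time from the $2r+1$ values
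\[P_i=M\alpha_i+\beta_i,\qquad Q_i=M\beta_i+\gamma_i\qquad(i=1,\dots,r),\qquad W=\sum_{i=1}^rR^{i-1}\alpha_i.\]
\end{lemma}

\begin{proof}
We have
\[\alpha_i-\frac{MP_i-Q_i}{M^2}=\frac{\gamma_i}{M^2}\in[0,R).\]
Hence $\alpha_i=\mu_i+d_i$, where $\mu_i=\lceil(MP_i-Q_i)/M^2\rceil$ is known and $d_i\in\{0,1,\dots,R-1\}$. The numbers $d_1,\dots,d_r$ are the digits of $W-\sum_{i=1}^rR^{i-1}\mu_i$ in base $R$. This determines each $\alpha_i$, and then $\beta_i=P_i-M\alpha_i$ and $\gamma_i=Q_i-M\beta_i$.
\end{proof}

We can now combine Lemmas~\ref{lem:packing} and~\ref{lem:triples}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
All coefficients in Lemma~\ref{lem:triples} lie in $\{0,1,\dots,M\}$, so Lemma~\ref{lem:packing} applies with $p=2r+1$ and $\ell=3r$. Split $A$ into batches of $3rN$ alternatives and a remainder of fewer than $3rN\leq3rn/2^t$ alternatives. Apply Lemma~\ref{lem:packing} to each batch, and query the alternatives in the remainder individually. By \eqref{eq:large}, the number of queries is at most
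\[\frac n{3rN}\cdot(2r+1)2^\nu+\frac{3rn}{2^t}
\leq\frac{\frac23+\frac1{3r}}{1-\frac2{L^2}}\cdot n+\frac{3rn}{2^t}
=\frac{2n}3+O\left(\frac nr\right),\]
which is the claimed bound.
\end{proof}

We now turn to the matching lower bound.

\begin{theorem}
\label{thm:lower}
For $n\geq10$, every algorithm that finds a king makes more than
\[\frac{2n}3-\frac{3n}{\log n}-1\]
cut queries in the worst case.
\end{theorem}

The adversary is that of \citet{ILM26a}, and the improvement lies in the counting. A sum of scores has about $n^2$ possible values, but when the scores are drawn independently, it typically falls within a window of length about $n^{3/2}$. This gives the following form of Siegel's lemma.\footnote{A bound of the same order also follows from the theorem of \citet{BV83}. We give an elementary proof.}

\begin{lemma}
\label{lem:siegel}
Let $n\geq10$, and let $\mathcal{S}=\{S_1,\dots,S_m\}$ be a family containing $A$ with $m\leq\frac{2n}3-\frac{3n}{\log n}$. There is a nonzero vector $x\in\mathbb{Z}^A$ that is invisible to $\mathcal{S}$ and satisfies $|x_u|\leq n/10$ for all $u$.
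\end{lemma}

\begin{proof}
Let $h=\lfloor n/10\rfloor$ and $\rho=h\sqrt n\geq1$. Draw $X$ uniformly from $\{0,1,\dots,h\}^A$, and let $\mu_j=\E[X(S_j)]$. Each $X(S_j)$ has variance at most $nh^2/4=\rho^2/4$. By Markov's inequality, $\sum_j(X(S_j)-\mu_j)^2\leq m\rho^2$ with probability at least $1/2$. In that event, the Cauchy--Schwarz inequality shows that $(X(S_1),\dots,X(S_m))$ belongs to
\[Y=\left\{y\in\mathbb{Z}^m:\sum_{j=1}^m|y_j-\mu_j|\leq m\rho\right\}.\]
For each real $\mu$ we have $\sum_{y\in\mathbb{Z}}e^{-|y-\mu|/\rho}\leq2\sum_{i\geq0}e^{-i/\rho}\leq2(1+\rho)\leq4\rho$. Therefore
\[|Y|\leq\sum_{y\in\mathbb{Z}^m}\exp\left(m-\frac1\rho\sum_{j=1}^m|y_j-\mu_j|\right)\leq(4e\rho)^m\leq\left(2n^{3/2}\right)^m.\]
The assumption on $m$ yields
\[\log|Y|\leq m\left(\tfrac32\log n+1\right)\leq n\log n-3.8n<n\log(n/10)-1.\]
Since $h+1>n/10$, it follows that $|Y|<(h+1)^n/2$. Consequently, two distinct vectors in $\{0,1,\dots,h\}^A$ have the same sum on every $S_j$, and their difference is the desired vector.
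\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that an algorithm makes at most $\frac{2n}3-\frac{3n}{\log n}-1$ queries on $T_0$ and outputs $v$. Apply Lemma~\ref{lem:siegel} to the family consisting of $A$ and the queried sets, and let $x$ be the resulting vector. Replacing $x$ by $-x$ if necessary, we may assume that $x_v\leq0$. As $x$ is nonzero and $x(A)=0$, some alternative $u$ has $x_u\geq1$.

Let $s=c+2x$. We have $s(A)=\binom n2$, and every entry of $s$ is within $\frac n5+\frac12\leq\frac n4$ of $\frac{n-1}2$, so $s$ is a score vector by Lemma~\ref{lem:middle}. Furthermore, $s_u-s_v\geq2-1>0$. By Lemma~\ref{lem:cover}, there is a tournament with score vector $s$ in which $v$ is not a king. Since $2x$ is invisible, the algorithm outputs $v$ on this tournament, and is therefore incorrect.
\end{proof}

Together with the inclusion $\co(T)\subseteq\uc(T)$, Theorems~\ref{thm:upper} and~\ref{thm:lower} yield the following corollary.

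\begin{corollary}
\label{cor:UC}
Each of the following problems has cut-query complexity $(2/3+o(1))n$, for adaptive as well as non-adaptive algorithms:
\begin{itemize}
\item finding a king;
\item finding one alternative in the Copeland set, or all of them;
\item computing the score vector.
\end{itemize}
\end{corollary}

\section{Top Cycle}
\label{sec:TC}

In this section, we show that the number of queries remains linear if we are content with any alternative in the top cycle, or if we only want to know whether the top cycle excludes some alternative (Theorem~\ref{thm:TC}).

\begin{theorem}
\label{thm:TC}
For all sufficiently large $n$, every algorithm that finds an alternative in the top cycle makes more than $n/400-1$ cut queries in the worst case. The same holds for every algorithm that decides whether a tournament is strongly connected.
\end{theorem}

For strong connectivity, this removes the logarithmic gap in the bounds of \citet{GKMM26}. The proof of Theorem~\ref{thm:lower} does not apply here, because the vector given by Lemma~\ref{lem:siegel} may leave all of Landau's inequalities strict. The obvious remedy would be to raise the score of one alternative $u$ to $n-1$. However, the queries may force the $u$-coordinate of every invisible integer vector to be a multiple of some $g>1$, and $g$ need not divide $n-1-c_u$.

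We avoid this obstruction by promoting a small set $D$ of alternatives, whose size we choose only after seeing the queries. If $D$ has $2j-1$ members, dominates its complement, and induces a regular tournament, then each of its members has score $n-j$. We can thus select $j$ so that the required increase is a multiple of $g$. The proof has three steps. First, we build a lattice of invisible vectors with a short basis (Lemma~\ref{lem:basis}). Second, we find a real vector in its span that equals $1$ on $D$ and is small elsewhere (Lemma~\ref{lem:plateau}). Finally, we scale this vector and round it to the lattice without changing it on $D$.

Throughout the section, $n$ is sufficiently large, $\mathcal{S}$ is a family of $m\leq n/400$ sets that contains $A$, and $B=\lfloor n^{1/15}\rfloor$. Call a vector \emph{short} if it is a nonzero integer vector that is invisible to $\mathcal{S}$ and has all of its entries in $[-B,B]$.

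\begin{lemma}
\label{lem:basis}
There is a set $I\subseteq A$ with $|I|\leq16m$ such that for every $u\notin I$, some short vector $b^u$ is supported on $I\cup\{u\}$ and satisfies $g_u:=b^u_u\in\{1,\dots,B\}$.
\end{lemma}

\begin{proof}
Let $I$ be an inclusion-maximal set on which no short vector is supported. For $u\notin I$, there is a short vector supported on $I\cup\{u\}$. Its $u$-coordinate is nonzero, and can be made positive by a change of sign.

To bound $|I|$, consider the $(B+1)^{|I|}$ vectors in $\{0,1,\dots,B\}^I$, extended by zeros to $A$. No two of them have the same sum on every set in $\mathcal{S}$, since their difference would be short. Each of the $m$ sums takes at most $nB+1\leq(B+1)^{16}$ values, where we use $n<(B+1)^{15}$. Hence $|I|\leq16m$.
\end{proof}

Fix $I$ and the vectors $b^u$ as in Lemma~\ref{lem:basis}, and let $E$ be the real span of these vectors. For $u\notin I$, the only one of them with a nonzero $u$-coordinate is $b^u$. It follows that $E$ has dimension $n-|I|$, and that every $z\in E$ satisfies
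\begin{equation}
\label{eq:expand}
z=\sum_{u\notin I}\frac{z_u}{g_u}\,b^u.
\end{equation}
Let $\Pi$ be the matrix of the orthogonal projection onto $E$. Since $\Pi$ is symmetric and idempotent with trace $n-|I|$, we have
\begin{equation}
\label{eq:proj}
\sum_{w\in A}\Pi_{wu}^2=\Pi_{uu}\leq1\quad\text{for all }u\in A,\qquad\text{and}\qquad\sum_{u\in A}(1-\Pi_{uu})=|I|.
\end{equation}
Call an alternative $u$ \emph{free} if $u\notin I$ and $\Pi_{uu}\geq0.9$. By \eqref{eq:proj}, at most $10|I|$ alternatives have $\Pi_{uu}<0.9$, so at least $n-11|I|\geq n-176m\geq0.56n$ alternatives are free.

\begin{lemma}
\label{lem:plateau}
Let $U$ be a set of at least $n/(4B)$ free alternatives, and let $1\leq k\leq2B$. There are a set $D\subseteq U$ of size $k$ and a vector $z\in E$ such that $z_w=1$ for $w\in D$ and $|z_w|\leq0.4$ for $w\notin D$.
\end{lemma}

\begin{proof}
Let $\tau=1/(200B^3)$, and say that $u$ \emph{touches} $w$ if $|\Pi_{wu}|\geq\tau$. This relation is symmetric, every free alternative touches itself, and by \eqref{eq:proj} each alternative touches at most $\tau^{-2}$ alternatives. Hence, for any $u$, at most $\tau^{-4}$ alternatives touch something that $u$ touches. Since $n\geq B^{15}$ and $B$ is large,
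\[k\tau^{-4}\leq2\cdot200^4B^{13}\leq\frac n{4B}\leq|U|.\]
We can therefore greedily choose a set $D\subseteq U$ of size $k$ such that every alternative is touched by at most one member of $D$.

Define $y\in E$ by
\[y_w=\sum_{u\in D}\frac{\Pi_{wu}}{\Pi_{uu}}\qquad(w\in A).\]
The members of $D$ that do not touch $w$ contribute at most $k\tau/0.9\leq4B\tau$ to this sum in absolute value. If $w\in D$, then $w$ contributes $1$ and no other member of $D$ touches $w$, so $|y_w-1|\leq4B\tau$. If $w\notin D$ and $u\in D$, then \eqref{eq:proj} gives $\Pi_{wu}^2\leq\Pi_{uu}-\Pi_{uu}^2$, and so
\[\frac{|\Pi_{wu}|}{\Pi_{uu}}\leq\sqrt{\frac{1-\Pi_{uu}}{\Pi_{uu}}}\leq\frac13.\]
As at most one member of $D$ touches $w$, we get $|y_w|\leq1/3+4B\tau$ for all $w\notin D$.

Now let
\[z=y+\sum_{u\in D}\frac{1-y_u}{g_u}\,b^u\in E.\]
Because $D$ is disjoint from $I$, we have $z_w=1$ for every $w\in D$. For $w\notin D$,
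\[|z_w|\leq\frac13+4B\tau+k\cdot4B\tau\cdot B\leq\frac13+12B^3\tau<0.4,\]
as desired.
\end{proof}

With Lemmas~\ref{lem:basis} and~\ref{lem:plateau}, we can prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:TC}]
Suppose that an algorithm for one of the two problems makes at most $n/400-1$ queries on $T_0$, and let $\mathcal{S}$ consist of $A$ and the queried sets. If the algorithm outputs an alternative, call it $v$; otherwise let $v$ be arbitrary. We will construct an invisible vector $x$ and a tournament $T$ with score vector $c+x$ such that $v\notin\tc(T)$.

At least $n/2$ alternatives other than $v$ are free, and the pair $(g_u,c_u)$ takes at most $2B$ values on them. Hence there is a set $U$ of at least $n/(4B)$ free alternatives, not containing $v$, on which this pair has a constant value $(g,\gamma)$. Choose $j\in\{1,\dots,g\}$ such that $g$ divides
\[h:=n-j-\gamma.\]
Since $n/2-1\leq\gamma\leq n/2$ and $1\leq j\leq B$, we have $0<h\leq n/2$. Let $k=2j-1\leq2B$, and take $D\subseteq U$ and $z\in E$ as in Lemma~\ref{lem:plateau}.

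By \eqref{eq:expand}, we can write $hz=\sum_{u\notin I}\lambda_ub^u$ with $\lambda_u=hz_u/g_u$. For $u\in D$, the coefficient $\lambda_u=h/g$ is an integer. Independently for each $u\notin I$, round $\lambda_u$ to a random integer $\lambda'_u\in\{\lfloor\lambda_u\rfloor,\lceil\lambda_u\rceil\}$ with $\E[\lambda_u']=\lambda_u$, and let
\[x=\sum_{u\notin I}\lambda'_ub^u.\]
Then $x$ is an invisible integer vector, and $x_w=h$ for every $w\in D$. For any $w$, the difference $x_w-hz_w$ is a sum of at most $n$ independent random variables with mean zero, each taking values in an interval of length at most $B$. By Lemma~\ref{lem:hoeffding} and the union bound, the probability that $|x_w-hz_w|\geq n/40$ for some $w$ is at most $2n\exp(-n/(800B^2))<1$. We may thus fix an outcome in which
\begin{equation}
\label{eq:outside}
|x_w|\leq0.4\cdot\frac n2+\frac n{40}=0.225n\qquad\text{for all }w\notin D.
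\end{equation}

Let $s=c+x$, so that $s(A)=\binom n2$. For $w\in D$, we have
\[s_w=\gamma+h=n-j=(n-k)+\frac{k-1}2.\]
Hence $s(D)=k(n-k)+\binom k2$, which implies that $s(A\setminus D)=\binom{n-k}2$. For $w\notin D$, inequality \eqref{eq:outside} and the bound $k\leq2n^{1/15}$ give
\[\left|s_w-\frac{n-k-1}2\right|\leq0.225n+\frac12+\frac k2\leq\frac{n-k}4.\]
By Lemma~\ref{lem:middle}, applied to $n-k$ alternatives, some tournament on $A\setminus D$ has scores $(s_w)_{w\notin D}$. Since $k$ is odd, there is also a tournament on $D$ in which all scores equal $(k-1)/2$. Form $T$ from these two tournaments by letting $D$ dominate $A\setminus D$. The score vector of $T$ is $s$, and $\tc(T)\subseteq D$.

The algorithm gives the same output on $T$ as on $T_0$. As $v\notin D$, it cannot be a correct algorithm for finding an alternative in the top cycle. Nor can it be correct for strong connectivity, because $T$ is not strongly connected whereas $T_0$ is. To verify the last claim, note that by \eqref{eq:cut}, every set $S$ with $1\leq|S|\leq n-2$ satisfies $\cut(S)\geq|S|(n-|S|-1)/2>0$ in $T_0$, and that no alternative of $T_0$ has score $n-1$.
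\end{proof}

By \eqref{eq:cut}, the score vector determines every cut, and hence the top cycle and the strongly connected components. Theorems~\ref{thm:upper} and~\ref{thm:TC} therefore give the following corollary.

\begin{corollary}
\label{cor:TC}
Each of the following problems has cut-query complexity $\Theta(n)$:
\begin{itemize}
\item finding one alternative in the top cycle, or all of them;
\item for any fixed $k\geq2$, finding an alternative that reaches all others via paths of length at most $k$;
\item deciding strong connectivity, computing the strongly connected components, and computing the size of a minimum directed cut.
\end{itemize}
\end{corollary}

\section{Conclusion}

In this paper, we determine how many cut queries a deterministic algorithm needs in order to choose from a tournament. For kings and Copeland winners the answer is $(2/3+o(1))n$. The constant has a simple explanation: a score carries about $\log n$ bits, while a sum of scores can be made to reveal about $\frac32\log n$ bits and no more. For the top cycle and strong connectivity the answer is $\Theta(n)$.

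Several questions remain. The most immediate one is the leading constant for the top cycle, which our results place between $1/400$ and $2/3$. We have not optimized the lower bound, but reaching $2/3$ would seem to require a new idea, as our rounding step relies on basis vectors whose entries are much smaller than $\sqrt n$. It would also be interesting to determine the complexity of deciding whether some alternative dominates all others. Our proof does not cover this problem, because it needs the freedom to choose the size of the dominant set. Finally, \citet{ILM26a} asked for the complexity of finding the top alternative when the tournament is promised to be transitive. Both of our adversaries start from a nearly regular tournament, so they do not answer this question.

\appendix

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:middle}}

Let $x_u=s_u-\frac{n-1}2$, so that $x(A)=0$ and $|x_u|\leq n/4$ for all $u$. For a set $S$ of size $k$, we have $x(S)=-x(A\setminus S)$. Hence
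\[|x(S)|\leq\frac n4\min(k,n-k)\leq\frac{k(n-k)}2,\]
where we use $\max(k,n-k)\geq n/2$. It follows that
\[s(S)\geq\frac{k(n-1)}2-\frac{k(n-k)}2=\binom k2,\]
and Lemma~\ref{lem:landau} applies.

\subsection{Proof of Lemma~\ref{lem:cover}}

Reversing the edges of a directed triangle does not change any score. For a tournament with score vector $s$, let
\[P=\{w:u\to w\to v\}\qquad\text{and}\qquad Q=\{w:v\to w\to u\}.\]
Then $s_u-s_v$ equals $|P|-|Q|+1$ if $u\to v$, and $|P|-|Q|-1$ otherwise. In the second case $P$ is nonempty, and reversing a triangle $u\to w\to v\to u$ makes $u$ dominate $v$.

We may therefore choose, among all tournaments with score vector $s$ in which $u\to v$, one that minimizes $|Q|$. In this tournament $|P|\geq|Q|$. Suppose that $Q$ is nonempty, and take $w\in Q$ and $w'\in P$. If $w\to w'$, reverse the triangle $v\to w\to w'\to v$. Otherwise, reverse the triangle $u\to w'\to w\to u$. In both cases the edge $u\to v$ is kept, $w$ leaves $Q$, and no alternative enters $Q$, which contradicts minimality. Hence $Q$ is empty, and $v$ cannot reach $u$ in at most two steps.

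\subsection{Proof of Lemma~\ref{lem:lindstrom}}

The set $a$ has exactly $2^{|a|-1}$ subsets $Y$ for which $|a\setminus Y|$ is even. Choose $z$ of them, and let $f_{a,z}(X)=1$ if $X\cap a$ is one of the chosen subsets and $f_{a,z}(X)=0$ otherwise. Each chosen subset contributes $1$ to $\widehat f_{a,z}(a)$, so $\widehat f_{a,z}(a)=z$.

Now suppose that $b$ contains an element $i\notin a$. For every $X\subseteq b\setminus\{i\}$, the function $f_{a,z}$ takes the same value on $X$ and on $X\cup\{i\}$, and these two sets have opposite signs in the sum that defines $\widehat f_{a,z}(b)$. Hence $\widehat f_{a,z}(b)=0$.

\end{document}
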